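\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\picom}{\pi^{\mathrm{com}}}
\newcommand{\Rpp}{R^{\mathrm{pp}}}
\newcommand{\fa}{\lfloor\alpha\rfloor}
\allowdisplaybreaks

\title{Optimal Nash Incentive-compatible Online Mechanism Learning\\ via Masked Hedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
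\maketitle

\begin{abstract}
We study the regret of learning a mechanism from a class $\Pi$ over $T$ adversarial rounds, when truthful reporting must be a Nash equilibrium for non-myopic agents. Huh and Kandasamy (2024) achieved regret $O((\log|\Pi|+1/\beta)\sqrt{\alpha T})$, where $\alpha$ is the agents' long-sightedness and $\beta$ is the penalty that a commitment mechanism imposes on a lie. We determine the minimax regret up to an absolute constant, in all parameters at once. For $n$ agents and $\alpha\ge2$, it is
\[
\Theta\Big(\min\Big\{T,\ \sqrt{\alpha T\log|\Pi|\cdot\big(\log\tfrac4\beta+\min\{\tfrac{n\alpha}{T},\tfrac1\beta\}\big)}\Big\}\Big).
\]
In particular, once $T\ge n\alpha$, the dependence on the penalty improves from $1/\beta$ to $\sqrt{\log(4/\beta)}$. Our mechanism runs Hedge while hiding the past rounds that the current participants had the most reason to falsify. Our lower bound holds for all incentive-compatible online mechanisms. For posted prices with a fixed finite set of values, we find the optimal regret for every discount function. With a continuum of values, we show that exact incentive compatibility forces linear regret.
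\end{abstract}

\section{Introduction}\label{sec:intro}

A social planner who runs a mechanism repeatedly would like to use earlier reports to choose better mechanisms later. In \emph{online mechanism learning}, the planner faces an arbitrary sequence of types and objectives, and competes with the best fixed mechanism in a class $\Pi$.

The difficulty is that the agents who supply the data may return. For example, a buyer who faces a posted price gains nothing today by understating her value. If the seller learns from her report, however, she may lower tomorrow's price. A learning procedure can therefore fail to be incentive-compatible even when every mechanism that it selects is incentive-compatible on its own.

\citet{huh2024} gave a solution for general mechanism design problems. They mix the Hedge algorithm, which reacts only slightly to any one report, with a commitment mechanism, under which any lie costs at least $\beta$. The result is Nash incentive-compatible (NIC), and their main theorem bounds its regret by
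\begin{equation}\label{eq:old}
O\big((\log|\Pi|+\beta^{-1})\sqrt{\alpha T}\big),
\end{equation}
where $\alpha$ measures how far ahead the agents look. Their lower bound is $\alpha/4$, and it concerns posted prices. This leaves open whether long-sightedness must multiply the horizon, and whether the commitment mechanism is needed. It also leaves open whether the regret must be polynomial in $1/\beta$. This last question matters because $1/\beta$ grows polynomially with the number of types in all of their applications.

We answer these questions by finding the minimax regret.

\subsection{Summary of Contributions and Main Results}

Suppose that there are $n$ agents and that at most $m$ of them take part in any round; one can always take $m=n$. For $\alpha>1$ and $\beta\in(0,2]$, define
\begin{equation}\label{eq:K}
\delta:=\frac{\log(4/\beta)}{\log\frac{\alpha}{\alpha-1}},\qquad
\kappa:=\min\Big\{m,\frac{n\alpha}{T},\frac1\beta\Big\},\qquad
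K:=1+\delta+(\fa-1)\,\kappa .
\end{equation}
For $\alpha\ge2$, we have $K=\Theta\big(\alpha(\log(4/\beta)+\kappa)\big)$. Our contributions are the following.

\begin{enumerate}
\item In \S\ref{subsec:recipe} and \S\ref{subsec:upper}, we give an NIC online mechanism with regret at most $4\min\{T,\sqrt{KT\log|\Pi|}\}$, under the assumptions of \citet{huh2024} (Theorem~\ref{thm:upper}). If every agent appears at most $\alpha$ times, a variant needs no commitment mechanism and allows arbitrary type spaces (Proposition~\ref{prop:nocom}).

\item In \S\ref{subsec:lower}, we prove a lower bound that matches Theorem~\ref{thm:upper} up to an absolute constant for all values of the parameters (Theorem~\ref{thm:lower}). It applies to every NIC online mechanism, even when the objective is fixed and known.

\item In \S\ref{sec:examples}, we improve the bounds for the three applications of \citet{huh2024}, and then study posted prices (Theorem~\ref{thm:pricing}). Under geometric discounting, we raise the lower bound from $\alpha/4$ to $\Omega(\sqrt{\alpha T})$. We also show that the factor $\sqrt{\log(1/\beta)}$ is necessary on fine grids of values, and that no-regret NIC pricing is impossible with a continuum of values.
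\end{enumerate}

\textit{Key insight.} Weakening a lie and punishing it are not the only options. The learner can also ignore a report on the rounds where its author would benefit from it, and use it on all other rounds. For Hedge with learning rate $\eta$, ignoring one past round on one occasion costs at most $\eta$. Paying for the same occasion through the commitment mechanism costs about $\eta/\beta$ times the agent's discount factor between the two rounds. We choose between these two costs.

\textit{Algorithm overview.} On each round, we compute the Hedge weights with some past rounds masked. We always mask the last $\lfloor\delta\rfloor$ rounds. Unless the rounds are crowded, we also mask the earlier rounds of each current participant who has appeared only a few times. We then mix in the commitment mechanism with a small probability.

\textit{Proof overview.} The upper bound combines the stability of Hedge with backward induction. For the lower bound, we construct random blocks of $\Theta(K)$ rounds in which the best outcome is highly predictable. We show that an NIC mechanism pays at least as much to enforce truthfulness in a block as it gains from predicting within it. Each block then behaves like one round of an expert problem with rewards of size $\Theta(K)$. To obtain the term $\delta$, we use one discounting agent who may leave at any time. To obtain the term $\alpha\kappa$, we split a block into $\Theta(\kappa)$ groups of rounds and let every pair of groups share an agent.

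\subsection{Discussion of Most Relevant Works}

The closest work is \citet{huh2024}. We use their model, their observation that the stability of Hedge on each round suffices for NIC, and their backward induction. Mixing a stable algorithm with a commitment mechanism goes back to \citet{nissim2012}.

\citet{amin2013} introduced regret against a strategic discounting buyer and proved a lower bound that is linear in her discounted horizon. \citet{zuo2026} studies menus for a discounting buyer with a fixed value. \citet{liu2018} and \citet{abernethy2019} use differential privacy to obtain approximately truthful bidding in repeated auctions. \citet{huh2025} use sparse random updates to bound the regret of contextual pricing at every Nash equilibrium, again with approximately truthful bids. These works concern auctions, and they do not determine the regret of exactly truthful learning with adversarial types.

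Both kinds of masking have precedents. Delaying feedback is a standard tool against discounting agents. \citet{haghtalab2022} develop it for Stackelberg games, where a delay of $\alpha\log(\alpha/\varepsilon)$ makes an agent $\varepsilon$-best respond. \citet{kanoria2021} set a bidder's reserve price from the past bids of the other bidders. Without incentives, \citet{weinberger2002} analyze learning with delays, including the lower bound by constant blocks, and \citet{gatmiry2024} study general restrictions on which rounds a learner may use.

Our lower bounds borrow further tools. The integration by parts in Lemma~\ref{lem:block2} is the one behind the fingerprinting lemma of differential privacy \citep[see][]{bun2017}. Splitting time into $\log_2|\Pi|$ phases follows \citet{bendavid2009}. For pricing, we use the familiar reading of a discount factor as a survival probability, and a discrete form of the envelope argument of \citet{myerson1981}.

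\section{Background}\label{sec:background}

\paragraph{Notation.} We write $[d]:=\{1,\dots,d\}$, $x_+:=\max\{x,0\}$, and $x_{<t}:=(x_1,\dots,x_{t-1})$, and define $x_{\le t}$ likewise. The set of distributions on $S$ is $\Delta(S)$. Logarithms are natural unless a base is shown.

\subsection{Mechanism Design}

Agent $i\in[n]$ has a type space $\Theta_i$ and a utility $u_i(\theta_i,s)\in[-1,1]$ for each outcome $s\in S$. A \emph{profile} is an element of $\prod_i(\Theta_i\cup\{\perp\})$, where $\perp$ marks an absent agent. A single-round mechanism $\pi$ maps a reported profile $b$ to $\pi(b)\in\Delta(S)$. Its \emph{penalty gap} is
\[
\beta(\pi):=\inf\Big[\E_{s\sim\pi(\theta_i,b_{-i})}u_i(\theta_i,s)-\E_{s\sim\pi(b_i,b_{-i})}u_i(\theta_i,s)\Big],
\]
where the infimum is over agents $i$, distinct $\theta_i,b_i\in\Theta_i$, and profiles $b_{-i}$ of the other agents. The mechanism is NIC if $\beta(\pi)\ge0$.

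A \emph{problem} consists of the type spaces, outcomes and utilities, a finite class $\Pi$ of NIC mechanisms, and a \emph{commitment mechanism} $\picom$. We call it an \emph{$(n,N,\beta)$-problem} if it has $n$ agents, $|\Pi|\le N$, and $\beta(\picom)\ge\beta$. Utilities lie in $[-1,1]$, so we only need to consider $\beta\le2$.

\subsection{Exponential Weights}

For $\eta>0$ and $f:\Pi\to\mathbb R$, let $q[f]\in\Delta(\Pi)$ be given by $q[f](\pi)\propto e^{\eta f(\pi)}$. We use the standard guarantee for Hedge \citep[Theorem~2.2, rescaled]{cesa2006}.

\begin{proposition}\label{prop:hedge}
Let $f_1,\dots,f_T:\Pi\to[-1,1]$ and $q^\circ_t:=q[\sum_{\tau<t}f_\tau]$. Then
\[
\max_{\pi\in\Pi}\sum_{t=1}^T f_t(\pi)-\sum_{t=1}^T\E_{q^\circ_t}f_t\le\frac{\log|\Pi|}{\eta}+\frac{\eta T}{2}.
\]
\end{proposition}

The next lemma plays the role of weak differential privacy in \citet{huh2024}.

\begin{lemma}[Stability]\label{lem:stable}
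For all $f,f':\Pi\to\mathbb R$ and $\phi:\Pi\to[-1,1]$, we have $|\E_{q[f']}\phi-\E_{q[f]}\phi|\le\eta\|f'-f\|_\infty$.
\end{lemma}
\begin{proof}
Let $q_z:=q[f+z(f'-f)]$ for $z\in[0,1]$. Then $\frac{d}{dz}\E_{q_z}\phi=\eta\,\mathrm{Cov}_{q_z}(\phi,f'-f)$. By Cauchy--Schwarz, this has absolute value at most $\eta\|f'-f\|_\infty$.
\end{proof}

\section{Nash Incentive-compatible Online Mechanism Learning}\label{sec:model}

We recall the model of \citet{huh2024}.

\subsection{Online Mechanism Learning}

\textbf{Agents.} Agent $i$ participates in a set of rounds $\T_i\subseteq[T]$, which she does not control. She has a type $\theta_{i,t}\in\Theta_i$ for each $t\in\T_i$, and a non-increasing discount function $\gamma_i:[T]\to(0,1]$. Her total utility from outcomes $s_1,\dots,s_T$ is $\sum_{t\in\T_i}\gamma_i(t)u_i(\theta_{i,t},s_t)$. We write $A$ for the tuple of all participation sets, types and discount functions, and $P_t:=\{i:t\in\T_i\}$ for the participants of round $t$. Absent agents have type and report $\perp$.

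\textbf{Objectives.} The planner's objective on round $t$ is $G_t(\theta_t,s)\in[-1,1]$, a function of the true profile and the outcome. An oblivious adversary chooses $A$ and $G_1,\dots,G_T$. We put $F_t(b,\pi):=\E_{s\sim\pi(b)}G_t(b,s)$.

\textbf{Online mechanism.} On each round $t$, an online mechanism $\M$ proceeds as follows.
\begin{enumerate}
\item It announces a single-round mechanism $\pi_t$, not necessarily in $\Pi$, chosen possibly at random from $b_{<t}$ and $G_{<t}$.
\item Each $i\in P_t$ reports some $b_{i,t}\in\Theta_i$.
\item The outcome $s_t\sim\pi_t(b_t)$ is realized, and $G_t$ is revealed.
\end{enumerate}

\textbf{Regret.} With $\opt:=\max_{\pi\in\Pi}\sum_tF_t(\theta_t,\pi)$, the regret is $\reg:=\opt-\E\sum_tG_t(\theta_t,s_t)$, where all agents report truthfully.

\subsection{Nash Incentive Compatibility}

An agent knows all of her own types, including future ones. Her strategy may be randomized, and may depend on the entire history.

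\begin{definition}[NIC]
An online mechanism is NIC with respect to $A$ if, for every sequence of objectives, truthful reporting maximizes each agent's expected total utility when all other agents report truthfully. It is NIC on a class of tuples if it is NIC with respect to each of them.
\end{definition}

\begin{definition}[Long-sightedness]
Let $H_{i,t}:=\sum_{\tau=t}^T\gamma_i(\tau)/\gamma_i(t)$. The long-sightedness of $A$ is $\alpha(A):=\max_{i,t}\min\{H_{i,t},|\T_i|\}$. We let $\A_T(\alpha,m)$ be the class of all $A$ with $T$ rounds, $\alpha(A)\le\alpha$, and $|P_t|\le m$ for all $t$.
\end{definition}

Thus $\alpha(A)\le\alpha$ exactly when each agent is \emph{impatient}, meaning $H_{i,t}\le\alpha$ for all $t$, or \emph{infrequent}, meaning $|\T_i|\le\alpha$. The mechanism knows the problem and $T,\alpha,m$. It does not know which agents are of which kind, or who will participate in the future. Every agent class of long-sightedness at most $\alpha$ is contained in $\A_T(\alpha,n)$.

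Throughout, $T,n,m\ge1$ and $N\ge2$ are integers, $\beta\in(0,2]$, and $\alpha>1$. (For $\alpha=1$, no agent has a stake in a later round, and we are left with the ordinary expert problem.) We put $\nu:=1-1/\alpha$. From \eqref{eq:K} and $1/\alpha\le\log(1/\nu)\le1/(\alpha-1)$, we get
\begin{equation}\label{eq:delta}
\nu^{\delta}=\beta/4,\qquad (\alpha-1)\log(4/\beta)\le\delta\le\alpha\log(4/\beta),\qquad \alpha\le1+\tfrac32\delta .
\end{equation}

\section{Method}\label{sec:method}

In \S\ref{subsec:recipe}, we give a general construction based on masks. In \S\ref{subsec:upper}, we choose the masks, and in \S\ref{subsec:lower}, we show that the resulting regret is optimal. We discuss these results in \S\ref{subsec:disc1} and \S\ref{subsec:disc2}.

\subsection{Designing NIC Online Mechanisms via Masks}\label{subsec:recipe}

A \emph{masking rule} specifies, for each $t$, a set $E_t\subseteq[t-1]$ that depends only on $P_1,\dots,P_t$.

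\begin{definition}[Masked Hedge]
Given a masking rule, $\eta>0$, and $\lambda_1,\dots,\lambda_T\in[0,1]$, Masked Hedge announces
\[
\pi_t(\cdot):=(1-\lambda_t)\sum_{\pi\in\Pi}q_t(\pi)\,\pi(\cdot)+\lambda_t\,\picom(\cdot),
\qquad q_t:=q\Big[\sum_{\tau\in[t-1]\setminus E_t}F_\tau(b_\tau,\cdot)\Big].
\]
\end{definition}

The weights $q_t$ depend on $P_t$. This set can be read from the input of $\pi_t$, since $P_t=\{i:b_{i,t}\ne\perp\}$, so $\pi_t$ is a valid single-round mechanism. No report can change a mask.

We measure how much an agent cares about the rounds that her report can affect. The \emph{exposure} of round $\tau$ is
\[
\rho_\tau(A):=\max_{i\in P_\tau}\ \sum_{t\in\T_i:\ t>\tau,\ \tau\notin E_t}\frac{\gamma_i(t)}{\gamma_i(\tau)},
\]
with $\rho_\tau(A):=0$ if $P_\tau$ is empty.

\begin{theorem}\label{thm:recipe}
If $\lambda_\tau\,\beta(\picom)\ge2\eta\,\rho_\tau(A)$ for all $\tau\in[T]$, then Masked Hedge is NIC with respect to $A$. Moreover,
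\[
\reg\le\frac{\log|\Pi|}{\eta}+\frac{\eta T}{2}+\sum_{t=1}^T\big(\eta|E_t|+2\lambda_t\big).
\]
\end{theorem}

\textit{Proof sketch:} By Lemma~\ref{lem:stable}, an agent's last lie changes her utility on a later round by at most $2\eta$, and it has no effect on a round that masks it. The commitment mechanism outweighs this gain, so we can remove lies from the last to the first. The same lemma compares Masked Hedge with Hedge. The full proof is in Appendix~\ref{app:recipe}.

\subsection{NIC Online Learning via Masked Hedge}\label{subsec:upper}

We use two masks, the first for impatient agents and the second for infrequent agents:
\begin{equation}\label{eq:masks}
E_t^{\mathrm{recent}}:=\{\tau\in[t-1]:t-\tau\le\delta\},\qquad
E_t^{\mathrm{own}}:=\bigcup_{i\in P_t:\ |\T_i\cap[t]|\le\alpha}\T_i\cap[t-1].
\end{equation}
Let $\eta:=\sqrt{\log N/(4KT)}$. We choose between masking and commitment as follows.
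\begin{itemize}
\item \emph{Sparse case}, $\kappa<1/\beta$: take $E_t:=E_t^{\mathrm{recent}}\cup E_t^{\mathrm{own}}$ and $\lambda_t:=\eta\alpha/2$.
\item \emph{Crowded case}, $\kappa=1/\beta$: take $E_t:=E_t^{\mathrm{recent}}$ and $\lambda_t:=\eta\alpha/2+2\eta(\fa-1)/\beta$.
\end{itemize}
If $K\log N>T$, we instead repeat one fixed mechanism from $\Pi$.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $(n,N,\beta)$-problem, this online mechanism is NIC on $\A_T(\alpha,m)$. For every $A\in\A_T(\alpha,m)$ and every sequence of objectives,
\[
\reg\le4\min\big\{T,\sqrt{KT\log N}\big\}.
\]
\end{theorem}

\textit{Proof sketch:} The tail sums of an impatient agent's discount function decay geometrically, so the first mask reduces her exposure to $\alpha\beta/4$. The second mask reduces the exposure of an infrequent agent to zero. We then count the masked rounds and apply Theorem~\ref{thm:recipe}. The full proof is in Appendix~\ref{app:upper}.

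Zero exposure requires no punishment. This gives the following result, which is also proved in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:nocom}
Let $\Pi$ be a class of at most $N$ NIC mechanisms over arbitrary type spaces. Take $E_t:=E_t^{\mathrm{own}}$ and $\lambda_t:=0$. For a suitable $\eta$, and for every $A\in\A_T(\alpha,m)$ whose agents are all infrequent, Masked Hedge is NIC with respect to $A$ and
\[
\reg\le2\sqrt{\big(T+\alpha\min\{mT,n\alpha\}\big)\log N}.
\]
\end{proposition}

\subsection{A Matching Lower Bound}\label{subsec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
For all $n,N,\beta$, there are an $(n,N,\beta)$-problem with finitely many types and outcomes, and an objective $G$, with the following property. Let $G_t=G$ on every round. For all $T,\alpha,m$ and every online mechanism that is NIC on $\A_T(\alpha,m)$, there is $A\in\A_T(\alpha,m)$ for which
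\[
\reg\ge\frac1{200}\min\big\{T,\sqrt{KT\log N}\big\}.
\]
\end{theorem}

\textit{Proof sketch:} Each participant holds a private sign. The planner wants to choose the product of these signs, whereas the agents always want the choice $+1$. The planner can instead \emph{audit}, at unit cost, which makes a lie cost $\beta$. Incentive compatibility bounds the response of the planner's choices to the signs in terms of the probability of an audit. We construct blocks of length $L=\Omega(\min\{K,T\})$ on which the cost of audits cancels the gain from any response. The mechanism therefore earns at most zero in expectation. Over independent blocks, the best fixed mechanism earns $\Omega(\min\{T,\sqrt{LT\log N}\})$. The full proof is in Appendix~\ref{app:lower}.

\subsection{Discussion I: Interpreting the Optimal Regret}\label{subsec:disc1}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that incentive compatibility multiplies the usual regret $\sqrt{T\log N}$ by $\Theta(\sqrt K)$, until the regret becomes linear.

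Part of the gap between \eqref{eq:old} and this rate is a matter of tuning. Optimizing the learning rate in the proof of \citet{huh2024} gives $O(\sqrt{\alpha T\log N/\beta})$. Since $K\le5\alpha/\beta$, our bound is never worse than this, up to a constant. For $\alpha\ge2$, there are three regimes, according to the crowding $c:=\min\{m,n\alpha/T\}$.
\begin{itemize}
\item If $c\le\log(4/\beta)$, then $K=\Theta(\alpha\log(4/\beta))$. This covers one agent per round. It also covers any fixed number of agents with $\alpha=o(T)$, once $T$ is large. Here the dependence on $1/\beta$ improves exponentially.
\item If $\log(4/\beta)\le c\le1/\beta$, then $K=\Theta(\alpha c)$, and the order of the regret does not depend on the penalty gap.
\item If $c\ge1/\beta$, then $K=\Theta(\alpha/\beta)$. Here our lower bound shows that the retuned mechanism of \citet{huh2024} is optimal.
\end{itemize}

Our analysis uses delay and stability together. Delay alone would have to push the whole discounted future below the penalty $\lambda_t\beta$, which shrinks polynomially with $T$. This would put a factor $\log T$ in the delay. Stability supplies an additional factor $\eta$, so the delay $\delta$ does not depend on $T$.

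\subsection{Discussion II: Limitations}\label{subsec:disc2}

Theorem~\ref{thm:lower} is a worst-case statement over problems, and its hard problem is artificial. A particular problem may be easier, for instance when the objective is aligned with the agents' utilities. The proof also uses the fact that agents in $\A_T(\alpha,m)$ may leave without notice. Theorem~\ref{thm:pricing} below shows that the factors $\sqrt\alpha$ and $\sqrt{\log(1/\beta)}$ already arise in pricing with one buyer who never leaves.

As in \citet{huh2024}, we assume that $\Pi$ is finite, and we make no claim about equilibria other than truthful reporting. The mask $E^{\mathrm{own}}_t$ relies on two features of their model: agents have fixed identities, and they do not choose when to participate.

\section{Application Examples}\label{sec:examples}

Let $I_M:=\{0,\frac1M,\dots,1\}$.

\subsection{Facility Location, VCG Reserves, and Resource Allocation}

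\citet[\S5 and Appendix~C]{huh2024} construct mechanism classes and commitment mechanisms for three problems: placing $k$ facilities on $I_M$, choosing bidder-specific VCG reserve prices in $I_M$, and sharing $k$ CPUs among $n$ users. We insert their bounds on $|\Pi|$ and $\beta$ into Theorem~\ref{thm:upper}. The table shows the order of the coefficient of $\sqrt{\alpha T}$ in the regret, for $T\ge n\alpha$ and $M,k\ge2$.

\begin{center}
\begin{tabular}{lllll}
\toprule
Problem & $N$ & $1/\beta$ & Bound \eqref{eq:old} & Theorem~\ref{thm:upper}\\
\midrule
Facility location & $(M+1)^k$ & $M^2$ & $k\log M+M^2$ & $\sqrt k\,\log M$\\
VCG with reserves & $(M+1)^n$ & $2M(2M+1)$ & $n\log M+M^2$ & $\sqrt n\,\log M$\\
Resource allocation & $(k+1)^n$ & $2nk$ & $nk$ & $\sqrt{n\log k\,\log(nk)}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Posted Prices}

One buyer participates in all $T$ rounds. She has values in $\Theta\subseteq[0,1]$, where $\{\frac12,1\}\subseteq\Theta$, and a known discount function $\gamma$. On round $t$, the seller draws a price $p_t\in[0,1]$ from a distribution that depends on the earlier reports. If the current report is at least $p_t$, the buyer gets the item and her utility is her value minus $p_t$; otherwise her utility is zero. The objective is revenue, and $\Pi$ is a set of fixed prices that contains $\frac12$ and $1$.

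Let $\Rpp$ be the infimum of the worst-case regret over all such sellers that are NIC for every sequence of values in $\Theta^T$. Put $H_t:=\sum_{\tau\ge t}\gamma(\tau)/\gamma(t)$. \citet[Proposition~3.4]{huh2024}, adapting \citet{amin2013}, show that $\Rpp\ge\frac14\max_tH_t$ when $0\in\Theta$.

\begin{theorem}\label{thm:pricing}
Let $V:=\sum_{t=1}^T(2H_t-1)$.
\begin{enumerate}
\item[(a)] For every $\gamma$, we have $\Rpp\ge\sqrt V/7$. If $\Theta$ and $\Pi$ are finite, then $\Rpp\le C\sqrt V$, where $C$ depends only on $\Theta$ and $|\Pi|$.
\item[(b)] Let $\gamma(t)=(1-1/\alpha)^t$ with $\alpha\ge2$, let $\Pi=\{\frac12,1\}$, and let $\Theta=I_M$ for an even $M\ge100\,T^2$. Then $\Rpp$ is within absolute constant factors of $\min\{T,\sqrt{\alpha T\log M}\}$.
\item[(c)] If $\Theta$ contains all rationals in $[0,1]$, then $\Rpp\ge T/4$ for every $\gamma$.
\end{enumerate}
\end{theorem}

We always have $\sqrt V\ge\max_tH_t$; see \eqref{eq:VH}. For $\gamma(t)=(1-1/\alpha)^t$ with $\alpha\le T$, the quantity $V$ is of order $\alpha T$. Part~(c) holds however impatient the buyer is. Hence the assumption of a positive penalty gap cannot be dropped for impatient agents, although Proposition~\ref{prop:nocom} drops it for infrequent ones.

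\textit{Proof sketch:} For (a), we resample the value on round $t$ with probability $1-\gamma(t)/\gamma(t-1)$. The expected revenue of a run of equal values is then its discounted revenue, which incentive compatibility controls. For (b) and (c), we show that a report on round $\tau$ changes the buyer's expected utility on round $t$ by at most $\gamma(\tau)/(M\gamma(t))$. The full proof is in Appendix~\ref{app:pricing}.

\section{Summary}

We determined the minimax regret of NIC online mechanism learning up to an absolute constant, as a function of the horizon, the long-sightedness, the penalty gap, the size of the mechanism class, and the number of agents. Hedge attains this regret once suitable past rounds are masked. A weak commitment mechanism costs only a logarithmic factor unless the rounds are crowded. For agents who appear a bounded number of times, no commitment mechanism is needed. For discounting agents, learning can be impossible without one.

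\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:recipe}}\label{app:recipe}

\textit{Incentive compatibility.} Fix the objectives, an agent $i$, and a strategy $\sigma$ for her. All other agents are truthful. For $0\le\tau\le T$, let $\sigma^\tau$ follow $\sigma$ through round $\tau$ and report truthfully afterwards. Then $\sigma^T=\sigma$ and $\sigma^0$ is truthful. It suffices to show that $\sigma^\tau$ gives no more expected utility than $\sigma^{\tau-1}$.

The two strategies coincide if $i\notin P_\tau$, so let $i\in P_\tau$. They generate the same history before round $\tau$. Condition on this history and on the report that $\sigma$ would make on round $\tau$. If that report is truthful, the two strategies continue identically. Otherwise, they produce two fixed sequences of reported profiles, which differ only in the entry $(i,\tau)$. We compare these sequences round by round.

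On round $\tau$, both use the same $q_\tau$. Every mechanism in $\Pi$ is NIC, so the lie lowers the agent's expected utility on this round by at least $\lambda_\tau\beta(\picom)$.

On a round $t>\tau$ with $t\in\T_i$, both have the reported profile $\theta_t$ and the same mask $E_t$. If $\tau\in E_t$, they have the same $q_t$, and hence the same expected utility. If $\tau\notin E_t$, the sums that define $q_t$ differ by at most $2$ in the supremum norm. Lemma~\ref{lem:stable}, with $\phi(\pi)=\E_{s\sim\pi(\theta_t)}u_i(\theta_{i,t},s)$, shows that the expected utilities differ by at most $2\eta$.

The conditional gain of $\sigma^\tau$ over $\sigma^{\tau-1}$ is therefore at most
\[
-\gamma_i(\tau)\lambda_\tau\beta(\picom)+2\eta\sum_{t\in\T_i:\ t>\tau,\ \tau\notin E_t}\gamma_i(t)
\le\gamma_i(\tau)\big(2\eta\rho_\tau(A)-\lambda_\tau\beta(\picom)\big)\le0 .
\]

\textit{Regret.} Put $f_t:=F_t(\theta_t,\cdot)$, and let $q_t^\circ$ be as in Proposition~\ref{prop:hedge}. Under truthful reports, the sums that define $q_t$ and $q_t^\circ$ differ by at most $|E_t|$ in the supremum norm. By Lemma~\ref{lem:stable},
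\[
\E\,G_t(\theta_t,s_t)\ge\E_{q_t}f_t-2\lambda_t\ge\E_{q_t^\circ}f_t-\eta|E_t|-2\lambda_t .
\]
Summing over $t$ and applying Proposition~\ref{prop:hedge} completes the proof. \qed

\section{Proofs of Theorem~\ref{thm:upper} and Proposition~\ref{prop:nocom}}\label{app:upper}

We first record the properties of the masks in \eqref{eq:masks}. Fix $A\in\A_T(\alpha,m)$.

\textit{Impatient agents.} Let $i$ be impatient, and put $\Gamma_t:=\sum_{r=t}^T\gamma_i(r)$, with $\Gamma_t=0$ for $t>T$. Since $\gamma_i(t)\ge\Gamma_t/\alpha$, we have $\Gamma_{t+1}\le\nu\Gamma_t$. Suppose that $E_t\supseteq E_t^{\mathrm{recent}}$ for all $t$. If $t>\tau$ and $\tau\notin E_t$, then $t\ge\tau+\lfloor\delta\rfloor+1$. By \eqref{eq:delta}, her term in $\rho_\tau(A)$ is at most
\begin{equation}\label{eq:impatient}
\frac{\Gamma_{\tau+\lfloor\delta\rfloor+1}}{\gamma_i(\tau)}\le\nu^{\delta}\frac{\Gamma_\tau}{\gamma_i(\tau)}\le\frac{\alpha\beta}{4}.
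\end{equation}

\textit{Infrequent agents.} Let $i$ be infrequent. Under any masking rule, her term in $\rho_\tau(A)$ is at most $\fa-1$, since $\gamma_i$ is non-increasing. If $E_t\supseteq E_t^{\mathrm{own}}$ for all $t$, her term is zero, because each of her rounds masks all of her earlier rounds.

\textit{Sizes of the masks.} Clearly $|E_t^{\mathrm{recent}}|\le\delta$. At most $\min\{mT,n\alpha\}$ pairs $(i,t)$ satisfy $i\in P_t$ and $|\T_i\cap[t]|\le\alpha$. Each such pair adds at most $\fa-1$ rounds to $E_t^{\mathrm{own}}$. Hence
\begin{equation}\label{eq:count}
\sum_{t=1}^T|E_t^{\mathrm{own}}|\le(\fa-1)\min\{mT,n\alpha\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Repeating a fixed mechanism from $\Pi$ is NIC and has regret at most $2T$. This settles the case $K\log N>T$, so assume $K\log N\le T$.

By \eqref{eq:delta},
\begin{equation}\label{eq:4K}
\tfrac12+\delta+\alpha+4(\fa-1)\kappa\le4K .
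\end{equation}
In both the sparse and the crowded case, $2\lambda_t\le\eta(\alpha+4(\fa-1)\kappa)\le4K\eta$. Thus $\lambda_t\le\sqrt{K\log N/T}\le1$, and the mechanism is well defined.

In the sparse case, the bounds above give $\rho_\tau(A)\le\alpha\beta/4$. In the crowded case, they give $\rho_\tau(A)\le\alpha\beta/4+\fa-1$. In both cases $\lambda_\tau\beta\ge2\eta\rho_\tau(A)$, so the mechanism is NIC by Theorem~\ref{thm:recipe}.

In the sparse case, $\min\{mT,n\alpha\}=\kappa T$. Using \eqref{eq:count} in that case, and $\kappa=1/\beta$ in the crowded case, we get
\[
\sum_{t=1}^T\big(\eta|E_t|+2\lambda_t\big)\le\eta T\big(\delta+\alpha+4(\fa-1)\kappa\big).
\]
Theorem~\ref{thm:recipe} and \eqref{eq:4K} now give $\reg\le\eta^{-1}\log N+4\eta KT=4\sqrt{KT\log N}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nocom}]
All exposures are zero, so Theorem~\ref{thm:recipe} applies with $\lambda_t=0$ and any $\picom\in\Pi$. Let $Q:=T+\alpha\min\{mT,n\alpha\}$. By \eqref{eq:count}, the regret is at most $\eta^{-1}\log N+\eta Q$. Take $\eta=\sqrt{(\log N)/Q}$.
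\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Here and in Appendix~\ref{app:pricing}, we use a consequence of H\"older's inequality $\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$:
\begin{equation}\label{eq:moment}
\E Y^4\le3(\E Y^2)^2\quad\Longrightarrow\quad\E|Y|\ge\sqrt{\E Y^2/3}.
\end{equation}
In particular, a sum of $J$ independent uniform signs has expected absolute value at least $\sqrt{J/3}$.

\subsection{The Hard Problem}

Let $d:=\lfloor\log_2N\rfloor$, so that $d\ge\max\{1,\frac12\log N\}$. A type is a pair $(p,\xi)\in[d]\times\{\pm1\}$, consisting of a \emph{phase} and a \emph{sign}. There are two kinds of outcomes.
\begin{itemize}
\item A \emph{regular} outcome is a vector $a\in\{\pm1\}^d$. It gives utility $a_p$ to an agent of type $(p,\xi)$.
\item An \emph{audit} is labeled by a profile $c$. It gives agent $i$ utility $\beta/2$ if $c_i$ is her true type, and $-\beta/2$ otherwise.
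\end{itemize}
The class $\Pi$ consists of the $2^d$ constant mechanisms with regular outcomes, all of which are NIC. The commitment mechanism maps $b$ to the audit labeled $b$, and has penalty gap $\beta$.

The objective $G$ is $-1$ on every audit. For a regular outcome $a$, if the set $P$ of participants is nonempty and their types $(p,\xi_i)$ all have the same phase $p$, let
\[
G(\theta,a):=\frac16\,a_p\prod_{i\in P}\xi_i .
\]
In all other cases, let $G(\theta,a):=0$. We call $\prod_{i\in P}\xi_i$ the \emph{sign of the round}.

Fix an online mechanism that is NIC on $\A_T(\alpha,m)$. We only use deviations that are fixed in advance. For these, the law of $s_t$ is determined by $b_{\le t}$.

\subsection{Blocks on Which Learning Does Not Pay}

A \emph{block} is an interval of $L$ rounds in which all participants have the same phase $p$. Within a block, put $w(s):=a_p$ if $s$ is a regular outcome $a$, and $w(s):=0$ if $s$ is an audit. Let $z(s)$ be the indicator that $s$ is an audit. On a round with sign $x$, for every participant $i$,
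\begin{equation}\label{eq:wz}
G(\theta,s)=\tfrac16\,x\,w(s)-z(s),\qquad |u_i(\theta_i,s)-w(s)|\le\tfrac\beta2\,z(s).
\end{equation}

We define two kinds of random blocks. In each of the next two lemmas, the block is preceded only by blocks of the same kind, whose types are fixed and reported truthfully. Later rounds do not affect the outcomes in the block. We may therefore apply incentive compatibility to tuples in which nobody participates after the block.

\paragraph{Blocks with one impatient agent.} Only agent $1$ participates, and $\gamma_1(t)=\nu^t$. She is impatient because $\sum_{j\ge0}\nu^j=\alpha$. We draw one uniform sign $x$, and give her the type $(p,x)$ throughout the block.

\begin{lemma}\label{lem:block1}
If $L\le1+\delta$, the expected total objective on this block is at most zero.
\end{lemma}

\begin{proof}
Number the rounds of the block $1,\dots,L$. Let $w_t^x$ and $z_t^x$ be the expectations of $w(s_t)$ and $z(s_t)$ when the agent reports $(p,x)$ throughout the block. Define
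\[
\Lambda:=\sum_{t=1}^L(z_t^++z_t^-),\qquad Z_r:=\sum_{t=1}^r\nu^{t-1}(w_t^+-w_t^-).
\]
Fix $r\in[L]$ and a sign $x$. Consider the tuple in which the agent has type $(p,x)$ in this block and leaves for good after its round $r$. This tuple is in $\A_T(\alpha,m)$, and the mechanism cannot detect the departure before it happens. The agent does not gain by reporting $(p,-x)$ on these $r$ rounds. By \eqref{eq:wz},
\[
\sum_{t=1}^r\nu^{t-1}\Big(w_t^{-x}-\frac\beta2z_t^{-x}\Big)\le\sum_{t=1}^r\nu^{t-1}\Big(w_t^{x}+\frac\beta2z_t^{x}\Big).
\]
Taking both values of $x$ gives $|Z_r|\le\beta\Lambda/2$ for all $r\in[L]$. Summation by parts yields
\[
\sum_{t=1}^L(w_t^+-w_t^-)=\nu^{1-L}Z_L-\sum_{r=1}^{L-1}(\nu^{-r}-\nu^{1-r})Z_r
\le(2\nu^{1-L}-1)\frac{\beta\Lambda}2\le4\Lambda,
\]
where we used $\nu^{1-L}\le\nu^{-\delta}=4/\beta$. By \eqref{eq:wz}, the expected total objective is
\[
\frac1{12}\sum_{t=1}^L(w_t^+-w_t^-)-\frac\Lambda2\le\frac\Lambda3-\frac\Lambda2\le0. \qedhere
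\]
\end{proof}

\paragraph{Blocks with many infrequent agents.} Let $g,\ell$ be positive integers with $g\le m$ and $2\ell\le\alpha$. Split a block of length $L=g\ell$ into consecutive groups $B_1,\dots,B_g$ of $\ell$ rounds each. For each set $\{j,k\}\subseteq[g]$, including those with $j=k$, take a new agent who does not discount and who participates exactly in $B_j\cup B_k$. These agents are infrequent, there are at most $g^2$ of them, and each round has $g$ participants. We check in \S\ref{app:assemble} that $n$ agents suffice for all blocks.

The types are given by a matrix $\xi\in\{\pm1\}^{g\times g}$: agent $\{j,k\}$ has type $(p,\xi_{jk})$ throughout $B_j$. Every round in $B_j$ then has sign $x_j:=\prod_k\xi_{jk}$. We sample the matrix in three steps.
\begin{enumerate}
\item Draw $\mu$ uniformly from $[-1,1]$.
\item Given $\mu$, draw independent signs $x_1,\dots,x_g$ with mean $\mu$.
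\item Draw $\xi$ uniformly among the matrices with row products $x=(x_1,\dots,x_g)$.
\end{enumerate}

\begin{lemma}\label{lem:block2}
If $g\le1/\beta$, the expected total objective on this block is at most zero.
\end{lemma}

\begin{proof}
Define
\[
W_k(x):=\E\Big[\sum_{t\in B_k}w(s_t)\ \Big|\ x\Big],\qquad
\Lambda_k(x):=\E\Big[\sum_{t\in B_k}z(s_t)\ \Big|\ x\Big],\qquad
\Lambda:=\sum_{k=1}^g\E\Lambda_k .
\]
By \eqref{eq:wz}, we must show that $\sum_k\E[x_kW_k]\le6\Lambda$. For $f:\{\pm1\}^g\to\mathbb R$, let $f^{j+}$ and $f^{j-}$ be the functions obtained by setting $x_j$ to $+1$ and to $-1$. Put
\[
\partial_jf:=\tfrac12(f^{j+}-f^{j-}),\qquad \av_jf:=\tfrac12(f^{j+}+f^{j-}).
\]

\textit{Step 1: incentive constraints.} Fix $j,k\in[g]$, and let $x'$ be $x$ with coordinate $j$ flipped. Agent $\{j,k\}$ can report the opposite sign throughout $B_j$ and be truthful elsewhere. The mechanism then sees the matrix $\xi$ with entry $(j,k)$ flipped. This flip is a bijection from the matrices with row products $x$ to those with row products $x'$. We average her incentive constraint over the matrices with row products $x$ and use \eqref{eq:wz}, to get
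\[
\sum_{r\in\{j,k\}}\Big(W_r(x')-\frac\beta2\Lambda_r(x')\Big)\le\sum_{r\in\{j,k\}}\Big(W_r(x)+\frac\beta2\Lambda_r(x)\Big).
\]
The same holds with $x$ and $x'$ exchanged. For $k=j$, this gives $|\partial_jW_j|\le\frac\beta2\av_j\Lambda_j$. For $k\ne j$, it gives $|\partial_jW_j+\partial_jW_k|\le\frac\beta2\av_j(\Lambda_j+\Lambda_k)$. By the triangle inequality,
\begin{equation}\label{eq:influence}
|\partial_jW_k|\le\beta\,\av_j(\Lambda_j+\Lambda_k)\qquad\text{for all }j,k\in[g].
\end{equation}

\textit{Step 2: integration by parts.} Let $\E_\mu$ denote expectation given $\mu$. Since $x_j=\pm1$ with probability $(1\pm\mu)/2$, every $f$ satisfies
\[
\E_\mu[(x_k-\mu)f]=(1-\mu^2)\,\E_\mu\partial_kf,\qquad
\frac{d}{d\mu}\E_\mu f=\sum_{j=1}^g\E_\mu\partial_jf .
\]
For any polynomial $\varphi$, we have $\int_{-1}^1\mu\varphi(\mu)\,d\mu=\frac12\int_{-1}^1(1-\mu^2)\varphi'(\mu)\,d\mu$. We write $x_k=(x_k-\mu)+\mu$ and take $\varphi(\mu)=\E_\mu W_k$. This gives
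\begin{equation}\label{eq:parts}
\E[x_kW_k]=D_{kk}+\frac12\sum_{j=1}^gD_{jk},\qquad\text{where }D_{jk}:=\E\big[(1-\mu^2)\,\partial_jW_k\big].
\end{equation}

\textit{Step 3: comparison with the cost of audits.} For $f\ge0$,
\[
(1-\mu^2)\,\E_\mu\av_jf
=(1-\mu)\frac{1+\mu}2\E_\mu f^{j+}+(1+\mu)\frac{1-\mu}2\E_\mu f^{j-}\le2\,\E_\mu f .
\]
Together with \eqref{eq:influence}, this gives $D_{jk}\le2\beta(\E\Lambda_j+\E\Lambda_k)$. Summing \eqref{eq:parts} over $k$, we obtain
\[
\sum_{k=1}^g\E[x_kW_k]\le4\beta\Lambda+2g\beta\Lambda\le6g\beta\Lambda\le6\Lambda. \qedhere
\]
\end{proof}

Let $X$ be the sum of the signs of the $L$ rounds in a block. For both kinds of blocks,
\begin{equation}\label{eq:X}
X\text{ is symmetric}\qquad\text{and}\qquad\E|X|\ge L/2 .
\end{equation}
Indeed, $|X|=L$ for the first kind, and $\E|X|\ge\E|\E_\mu X|=L\,\E|\mu|=L/2$ for the second.

\subsection{Assembling the Blocks}\label{app:assemble}

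\textit{Choosing the kind of block.} We show that one of the two lemmas applies with
\begin{equation}\label{eq:L}
\min\{K,T\}/20\le L\le T .
\end{equation}

If $\min\{K,T\}\le7(1+\delta)$, we use Lemma~\ref{lem:block1} with $L:=\min\{T,1+\lfloor\delta\rfloor\}$. Since $1+\lfloor\delta\rfloor\ge(1+\delta)/2$, this satisfies \eqref{eq:L}.

Otherwise, both $K$ and $T$ exceed $7(1+\delta)$. By \eqref{eq:K} and \eqref{eq:delta},
\[
(\fa-1)\kappa>\tfrac67K>6(1+\delta)\ge4\alpha .
\]
It follows that $\alpha\ge2$ and $\kappa>4$; we also have $T>\alpha$. Take
\[
\ell:=\lfloor\alpha/2\rfloor,\qquad g:=\min\{\lfloor\kappa/4\rfloor,\lfloor T/\ell\rfloor\}.
\]
These are positive integers with $2\ell\le\alpha$, $g\le m$, and $g\le1/\beta$, as Lemma~\ref{lem:block2} requires. At most $T/(g\ell)$ blocks fit into $T$ rounds, so they use at most $Tg/\ell$ agents. This is at most $n$, because $g\le n\alpha/(4T)$ and $\ell\ge\alpha/4$. Finally, $\lfloor\kappa/4\rfloor\ge\kappa/8$ and $\ell\ge(\fa-1)/2$. Hence
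\[
T\ge L=g\ell\ge\min\Big\{\frac{(\fa-1)\kappa}{16},\frac T2\Big\}\ge\frac{\min\{K,T\}}{20}.
\]

\textit{The random instance.} Put $d':=\min\{d,\lfloor T/L\rfloor\}$ and $J:=\lfloor T/(d'L)\rfloor$, so that $J\ge T/(2d'L)$. For each phase $p\in[d']$ in turn, we use $J$ blocks of the chosen kind. All blocks are independent. Any remaining rounds have no participants, and any unused agents never participate. Every realization lies in $\A_T(\alpha,m)$.

Conditioning on the types in earlier blocks and applying the relevant lemma shows that the mechanism earns at most zero in expectation on each block. It also earns at most zero on the empty rounds. Hence $\E\,\reg\ge\E\,\opt$.

Let $X_{p,r}$ be the sum of the signs of the rounds in block $r$ of phase $p$. The best constant mechanism chooses each coordinate separately, so
\[
\opt=\frac16\sum_{p=1}^{d'}\Big|\sum_{r=1}^JX_{p,r}\Big| .
\]
By \eqref{eq:X}, we can write $X_{p,r}=\epsilon_{p,r}|X_{p,r}|$, where the $\epsilon_{p,r}$ are independent uniform signs that are also independent of the absolute values. We apply Jensen's inequality conditionally on these signs, and then use \eqref{eq:X} and \eqref{eq:moment}:
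\[
\E\,\opt\ge\frac{d'}6\cdot\frac L2\sqrt{\frac J3}\ge\frac{\sqrt{d'LT}}{12\sqrt6}.
\]
By \eqref{eq:L}, we have $d'L\ge\min\{dL,T/2\}\ge\min\{K\log N,T\}/40$. Since $12\sqrt{240}<200$, some realization has regret at least $\frac1{200}\min\{T,\sqrt{KT\log N}\}$. \qed

\section{Proof of Theorem~\ref{thm:pricing}}\label{app:pricing}

In the lower bounds, the values on the first $T'\le T$ rounds lie in $\{\frac12,1\}$, and any remaining values are zero. Put $\xi_t:=+1$ if the value on round $t$ is $1$, and $\xi_t:=-1$ if it is $\frac12$. Let $Y:=\sum_{t\le T'}\xi_t$. The prices $\frac12$ and $1$ earn $T'/2$ and $(T'+Y)/2$, respectively. If $Y$ is symmetric, it follows that
\begin{equation}\label{eq:optprice}
\E\,\opt\ge\frac{T'}2+\frac14\,\E|Y| .
\end{equation}

In the upper bounds, $\Theta$ is finite, and the commitment mechanism posts a uniformly random midpoint of two consecutive elements of $\Theta$. Any two distinct values are strictly separated by such a price. The penalty gap is therefore positive, and it is at least $1/(2M^2)$ when $\Theta=I_M$. With this choice, Masked Hedge uses a lottery over posted prices on every round.

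\subsection{Proof of Part (a)}

\textit{The random values.} We divide $[T]$ into random runs, so $T'=T$. A run starts on round $1$. Independently for each $t\ge2$, a new run starts on round $t$ with probability $1-\gamma(t)/\gamma(t-1)$. Each run receives an independent uniform value from $\{\frac12,1\}$. A run that starts on round $\tau$ contains round $t\ge\tau$ with probability $\gamma(t)/\gamma(\tau)$.

\textit{The seller's revenue.} Condition on the event that a run starts on round $\tau$, and on the earlier values. For $t\ge\tau$ and $v\in\{\frac12,1\}$, let $p_t^v$ be the price on round $t$ when the earlier values are reported truthfully and $v$ is reported from round $\tau$ onwards. Let $r_t(v):=\E[p_t^v\ind\{p_t^v\le v\}]$.

A buyer whose value is $1$ from round $\tau$ onwards does not gain by reporting $\frac12$ on all of these rounds. Since $1-p\ge p$ for $p\le\frac12$,
\[
\sum_{t\ge\tau}\gamma(t)\big(1-r_t(1)\big)\ge\sum_{t\ge\tau}\gamma(t)\,\E\big[(1-p_t^{1/2})\ind\{p_t^{1/2}\le\tfrac12\}\big]\ge\sum_{t\ge\tau}\gamma(t)\,r_t(\tfrac12).
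\]
Hence the revenue of the run, minus half its length, has conditional expectation
\[
\sum_{t\ge\tau}\frac{\gamma(t)}{\gamma(\tau)}\cdot\frac{r_t(1)+r_t(\frac12)-1}{2}\le0 .
\]
Summing over the possible starting rounds shows that the expected total revenue is at most $T/2$. By \eqref{eq:optprice}, $\Rpp\ge\frac14\E|Y|$.

\textit{Moments of $Y$.} The signs $\xi_t\xi_{t-1}$, for $t\ge2$, are independent and have means $\gamma(t)/\gamma(t-1)$. Put $C_{ab}:=\E[\xi_a\xi_b]$. Then $C_{ab}=\gamma(b)/\gamma(a)>0$ for $a\le b$, and so $\E Y^2=\sum_{a,b}C_{ab}=V$. Likewise, $\E[\xi_a\xi_b\xi_c\xi_d]=C_{ab}C_{cd}$ for $a\le b\le c\le d$. For indices in any order, we therefore have
\[
\E[\xi_a\xi_b\xi_c\xi_d]\le C_{ab}C_{cd}+C_{ac}C_{bd}+C_{ad}C_{bc}.
\]
Summing gives $\E Y^4\le3V^2$. By \eqref{eq:moment}, $\Rpp\ge\frac14\sqrt{V/3}\ge\sqrt V/7$.

\textit{Upper bound.} For $a,b\ge t$, we have $C_{ab}\ge\gamma(a)\gamma(b)/\gamma(t)^2$, because $\gamma$ is non-increasing. Summing over these pairs gives
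\begin{equation}\label{eq:VH}
V\ge H_t^2\qquad\text{for all }t\in[T].
\end{equation}
Let $\beta:=\beta(\picom)$. We use Masked Hedge with empty masks, $\eta:=\beta/(2\sqrt V)$, and $\lambda_t:=H_t/\sqrt V\le1$. The exposure of round $t$ is at most $H_t$, so the mechanism is NIC by Theorem~\ref{thm:recipe}. Since $T\le\sum_tH_t\le V$, the same theorem gives
\[
\reg\le\Big(\frac{2\log|\Pi|}{\beta}+\frac\beta4+2\Big)\sqrt V .
\]
This proves part (a). \qed

\subsection{Proof of Parts (b) and (c)}

Suppose that $I_M\subseteq\Theta$ for an even $M$, and fix an NIC seller. For $v\in I_M^t$, let $U_t(v):=\E(v_t-p_t)_+$ be the buyer's expected utility on round $t$ when she truthfully reports $v$. The law of $p_t$ depends only on $v_{<t}$.

\begin{lemma}\label{lem:envelope}
If $v,v'\in I_M^t$ differ only in a coordinate $\tau<t$, then $|U_t(v')-U_t(v)|\le\gamma(\tau)/(M\gamma(t))$.
\end{lemma}

\begin{proof}
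First suppose that $v'_\tau=v_\tau+1/M$. Let $B$ be the event $v_\tau<p_\tau\le v'_\tau$. For $\tau\le r\le t$, put
\[
Z_r:=\sum_{j=\tau+1}^r\gamma(j)\big(U_j(v'_{\le j})-U_j(v_{\le j})\big).
\]
Extend $v_{\le r}$ and $v'_{\le r}$ by zeros to length $T$. A truthful buyer of value zero has utility zero at every price. A buyer with either extended sequence does not gain by reporting the other, so
\[
-\gamma(\tau)\,\E\big[(v'_\tau-p_\tau)\ind_B\big]\le Z_r\le\gamma(\tau)\,\E\big[(p_\tau-v_\tau)\ind_B\big].
\]
Thus $Z_{t-1}$ and $Z_t$ lie in one interval of length $\gamma(\tau)\Pr(B)/M$, which gives
\[
\gamma(t)\,|U_t(v')-U_t(v)|\le\gamma(\tau)\Pr(B)/M .
\]
In general, move coordinate $\tau$ between the two values in steps of $1/M$. The law of $p_\tau$ is the same at every step, and the events $B$ correspond to disjoint intervals of prices. Their probabilities therefore sum to at most one.
\end{proof}

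Fix $L\in[T]$, and put $J:=\lfloor T/L\rfloor$ and $T':=JL$. Split the first $T'$ rounds into $J$ blocks of length $L$, and give each block an independent uniform value from $\{\frac12,1\}$. Let $Q_L:=\max\{\gamma(\tau)/\gamma(t):0\le t-\tau<L\}$.

Consider a round $t$ in some block, and condition on the values in earlier blocks. Let $h^{v}$ be the sequence of reports before round $t$ when the current block has value $v$. If $v=1$, the expected revenue on round $t$ is $1-U_t(h^1,1)$. If $v=\frac12$, it is at most $U_t(h^{1/2},1)$, because $p\,\ind\{p\le\frac12\}\le1-p$ on $[0,1]$.

The sequences $h^1$ and $h^{1/2}$ can differ only in their last $L-1$ coordinates. Applying Lemma~\ref{lem:envelope} to each of these gives $|U_t(h^1,1)-U_t(h^{1/2},1)|\le LQ_L/M$. The expected revenue on round $t$ is thus at most $\frac12+LQ_L/(2M)$. Rounds after $T'$ yield no revenue. By \eqref{eq:optprice},
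\begin{equation}\label{eq:grid}
\Rpp\ge\frac14\,\E|Y|-\frac{TLQ_L}{2M}.
\end{equation}

\textit{Part (c).} Take $L=T$, so that $|Y|=T$. Inequality \eqref{eq:grid} holds for every even $M$. Letting $M\to\infty$ gives $\Rpp\ge T/4$.

\textit{Part (b).} Take $L:=\min\{T,\,1+\lfloor\frac{\alpha-1}2\log M\rfloor\}$. Then
\[
Q_L=\nu^{1-L}\le e^{(L-1)/(\alpha-1)}\le\sqrt M\le\frac M{10\,T},
\]
so the last term of \eqref{eq:grid} is at most $L/20\le\sqrt{LT}/20$. By \eqref{eq:moment} and $J\ge T/(2L)$, we have $\frac14\E|Y|\ge\frac14L\sqrt{J/3}\ge\sqrt{LT}/10$. Since $L\ge\min\{T,\frac\alpha4\log M\}$, we conclude that
\[
\Rpp\ge\frac{\sqrt{LT}}{20}\ge\frac1{40}\min\big\{T,\sqrt{\alpha T\log M}\big\}.
\]
The matching upper bound is Theorem~\ref{thm:upper} with $n=m=1$, $N=2$, and $\beta=1/(2M^2)$, for which $K=O(\alpha\log M)$. \qed

\end{document}
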